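\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Optimal estimates for fundamental solutions]{Fundamental solutions and optimal pointwise estimates for higher-order operators structured on nilpotent H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

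\begin{abstract}
We consider operators $\LL=\sum_{|I|=\nu}c_IX_I$ in $\R^n$, built with H\"ormander vector fields which generate a nilpotent Lie algebra. No dilations are assumed, no lifting of $\LL$ has to be hypoelliptic, and the degree $\nu$ may exceed the homogeneous dimension. We prove that $\LL$ has a global fundamental solution with the natural pointwise estimates if and only if $\LL^*$ satisfies the maximal $L^2$ estimate. We then bound all derivatives of the fundamental solution, globally. The optimal bound depends on a parity. In the even case it is an integral over scales, attained by nonnegative operators. In the odd case it is a supremum over scales, and no logarithm occurs. This extends and sharpens the main results of Biagi and Bramanti on generalized Rockland operators.
\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{Global fundamental solutions in the presence of dilations}
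\smallskip

\noindent Let $X_1,\dots,X_m$ be H\"ormander vector fields in $\R^n$, carrying positive integer weights $\nu_1,\dots,\nu_m$. For $I=(i_1,\dots,i_k)$ put $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=\nu_{i_1}+\dots+\nu_{i_k}$. We study the operators
\begin{equation}\label{L}
\LL=\sum_{|I|=\nu}c_IX_I
\end{equation}
with constant coefficients $c_I$. The \emph{control distance} $d(x,y)$ is the infimum of the $s>0$ such that $x$ and $y$ are joined by a solution of $\gamma'=\sum a_i(t)X_i(\gamma)$ on $[0,1]$ with $|a_i|\le s^{\nu_i}$. We write $V(x,s)$ for the Lebesgue measure of the $d$-ball $B(x,s)$. Throughout, $Z=X_I^xX_J^y$ is a derivative in the two variables, $r=|I|+|J|\geq0$ is its \emph{weight}, and $d$ stands for $d(x,y)$.

Global fundamental solutions were constructed by Folland \cite{Fo} on homogeneous groups. For second order operators which are homogeneous but not left-invariant, they were constructed in \cite{BBo} and estimated in \cite{BBB}. Biagi and Bramanti \cite{BB} treat higher orders, under three assumptions:
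\begin{itemize}
\item each $X_i$ is homogeneous of degree $\nu_i$ for dilations $\delta_\lambda$ of $\R^n$;
\item $\nu$ is less than the homogeneous dimension $q$;
\item $\LL$ and $\LL^*$ are \emph{generalized Rockland operators}, that is, their liftings to a certain homogeneous group are hypoelliptic.
\end{itemize}
They obtain a homogeneous fundamental solution $\Gamma$, vanishing at infinity, such that
\begin{equation}\label{classical}
|Z\Gamma(x,y)|\le C\,\frac{d^{\,\nu-r}}{V(x,d)}
\end{equation}
when $r>\nu-n$. For $r=\nu-n$ they have a local bound with an additional logarithm. For $r<\nu-n$ they have no bound.

We remove the first two assumptions, replace the third by a necessary and sufficient condition, and estimate the derivatives of every weight.

\bigskip
\noindent\textbf{Setting and main results}
\smallskip

\noindent\textbf{Assumption (H).} We have $n\ge2$. The $X_i$ are smooth, real, complete and divergence free. They satisfy H\"ormander's condition at every point and generate a nilpotent Lie algebra. The integer $\nu$ is a common multiple of the weights.
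\smallskip

For example, any H\"ormander system $X_j=\sum_ip_{ij}(x_1,\dots,x_{i-1})\partial_{x_i}$ with polynomial $p_{ij}$ is allowed, with arbitrary weights. The $c_I$ may be complex rectangular matrices, and $\LL^*$ is the formal adjoint.

Let $q_*$ and $q$ be the least and the greatest total weight of $n$ commutators of the $X_i$ which are linearly independent at some point. Then $n\le q_*\le q$. Large balls have volume of order $s^q$ (Lemma \ref{lem:kernel}), so in the setting of \cite{BB} the number $q$ is the homogeneous dimension.

\begin{definition}
We say that $\LL^*$ satisfies the \emph{maximal estimate} if
\begin{equation}\tag{M}\label{M}
\sum_{i=1}^m\|X_i^{\nu/\nu_i}u\|_{L^2}^2\le C\|\LL^*u\|_{L^2}^2\qquad\text{for all }u\in C_0^\infty(\R^n).
\end{equation}
A \emph{global fundamental solution} of $\LL$ is a function $\Gamma\in L^1_{\rm loc}(\R^{2n})$, smooth off the diagonal, such that for every $y$ we have $\Gamma(\cdot,y)\in L^1_{\rm loc}$ and $\LL\Gamma(\cdot,y)=-\delta_y\,\Id$.
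\end{definition}

The hypotheses of \cite{BB} imply (H) and \eqref{M}, after discarding redundant vector fields (Remark \ref{rem:BB}). Constants never depend on points or radii, and $\approx$ means two-sided comparability.

\begin{theorem}[Fundamental solution]\label{thm:main}
Under Assumption {\rm(H)}, the following are equivalent.
\begin{itemize}
\item[(i)] $\LL^*$ satisfies the maximal estimate.
\item[(ii)] $\LL$ has a global fundamental solution which satisfies \eqref{classical} for every $Z$ of weight $r\ge\nu$.
\end{itemize}
In this case $\Gamma$ can be chosen with the following properties.
\begin{itemize}
\item[(I)] $\Gamma(x,\cdot)\in L^1_{\rm loc}$ for every $x$. For $\varphi\in C_0^\infty$, the function $u=\int\Gamma(\cdot,y)\varphi(y)\,dy$ is smooth and $\LL u=-\varphi$.
\item[(II)] If $\nu<q$, then $\Gamma(x,y)\to0$ as $d\to\infty$. If $\nu\ge q$, no fundamental solution vanishes at infinity.
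\item[(III)] If $\nu<q$ and $\LL$ also satisfies the maximal estimate, then $\Gamma$ is the only fundamental solution vanishing at infinity, and that of $\LL^*$ is $\Gamma(y,x)^*$.
\item[(IV)] Suppose each $X_i$ is $\delta_\lambda$-homogeneous of degree $\nu_i$. If $\nu<q$, then $\Gamma$ is jointly homogeneous of degree $\nu-q$. If $q$ is odd, a jointly homogeneous fundamental solution exists for every $\nu$.
\end{itemize}
\end{theorem}

From now on $\Gamma$ is the kernel constructed in \eqref{Gamma} below. By (III), it is the kernel of \cite{BB} whenever that paper applies. Put
\[
\mathcal I_r(x,\rho)=\int_\rho^\infty\frac{s^{\nu-r}}{V(x,s)}\,\frac{ds}{s}.
\]
This is finite exactly when $r>\nu-q$, hence for all $r\ge0$ if $\nu<q$.

\begin{theorem}[Pointwise estimates]\label{thm:est}
Assume {\rm(H)} and \eqref{M}. The following bounds hold for all $x\ne y$ in $\R^n$.
\begin{itemize}
\item[(1)] If $r>\nu-q$, then $|Z\Gamma(x,y)|\le C\,\mathcal I_r(x,d)$.
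\item[(2)] If $r>\nu-q$ and $\nu-r$ is odd, then
\[
|Z\Gamma(x,y)|\le C\sup_{s\ge d}\frac{s^{\nu-r}}{V(x,s)}.
\]
\item[(3)] If $r\le\nu-q$ and $\varrho=1+d(0,x)+d(0,y)$, then
\[
|Z\Gamma(x,y)|\le C\int_d^{2\varrho}\frac{s^{\nu-r}}{V(x,s)}\frac{ds}s+C\varrho^{\nu-q-r}\log(2\varrho).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $r>\nu-q$. Then \eqref{classical} holds globally if $r>\nu-q_*$, and also if $r=\nu-q_*$ and $q_*$ is odd. If $r=\nu-q_*$ and $q_*$ is even, it holds globally with the additional factor $\log(2+V(x,d)/d^{\,q})$.
\end{corollary}

Thus the critical weight is $\nu-q_*$ rather than $\nu-n$. In particular, the logarithm in the critical estimate of \cite{BB} can be dropped whenever $n$ is odd or $q_*>n$. For heat-type operators, where $\partial_t$ has weight $\nu$, we have $q_*>\nu$, and \eqref{classical} holds for all $r\geq0$.

To express optimality, let
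\[
\Gamma_r(y,\rho)=\sup\{|Z\Gamma(x,y)|:\ Z\text{ has weight }r,\ \rho\le d(x,y)\le2\rho\}.
\]

\begin{theorem}[Optimality]\label{thm:low}
Assume {\rm(H)} and \eqref{M}, and let $\LL$ be scalar with $\langle\LL u,u\rangle\ge0$ for all $u\in C_0^\infty(\R^n;\mathbb C)$. Let $\nu-q<r<\nu$. Suppose that $r=0$, or that $r$ is even and all the weights equal $1$. Then
\[
\Gamma_r(y,\rho)\approx\mathcal I_r(y,\rho)\qquad\text{for all }y\in\R^n,\ \rho>0.
\]
\end{theorem}

The bound (2) is attained in Example \ref{ex:grushin}, so it cannot be improved in general. We do not claim that it is attained by every operator, nor that (3) is optimal.

\bigskip
\noindent\textbf{Examples and relation to earlier work}

\begin{example}\label{ex:grushin}
In $\R^2$ let $X_1=\partial_{x_1}$ and $X_2=x_1^k\partial_{x_2}$ have weight $1$, and let $\LL=X_1^4+X_2^4$. Here $V(x,s)\approx s^2(|x_1|+s)^k$ and $q=k+2$. For $k\ge3$, \cite{BB} leaves $\Gamma$ and its first derivatives without a bound. We find
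\begin{gather*}
\Gamma_0(y,\rho)\approx(|y_1|+\rho)^{2-k},\qquad \Gamma_1(y,\rho)\approx(|y_1|+\rho)^{1-k},\\
\Gamma_2(y,\rho)\approx(|y_1|+\rho)^{-k}\log(2+|y_1|/\rho).
\end{gather*}
The lower bound for $\Gamma_1$ is proved at the end of the paper. The rest follows from Theorems \ref{thm:est} and \ref{thm:low}. For $k=1$, (IV) gives a homogeneous fundamental solution although $\nu>q$. Theorems \ref{thm:main}--\ref{thm:low} also apply when $x_1^k$ is replaced by any nonzero polynomial in $x_1$.
\end{example}

\begin{example}
Condition \eqref{M} does not require any hypoelliptic lifting. Take $k=2$ above and $\LL=X_1+iX_2$. Every left-invariant lifting of $\LL$ induces the Lewy operator on a Heisenberg quotient, so it is not hypoelliptic. On the other hand, a partial Fourier transform, a dilation and a reflection reduce \eqref{M} to $\|t^2u\|\le C\|u'+t^2u\|$ on $\R$. This holds because, with $p=t^2-t+2$,
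\[
\operatorname{Re}\int(u'+t^2u)\,p\bar u=\int(t^2p-p'/2)|u|^2\ge c\|pu\|^2.
\]
Nor does \eqref{M} require $\LL$ to be hypoelliptic: it is trivially true for the divergence operator $\LL(u_1,\dots,u_m)=\sum X_iu_i$ with weights $1$.
\end{example}

Transferring a fundamental solution from a free nilpotent group, in the absence of dilations, goes back to Nagel, Ricci and Stein \cite{NRS} for sublaplacians. Galeotti \cite{Ga} extends the method of \cite{BBo} to other Lie algebras. These arguments start from a fundamental solution of the lifted operator, which we do not have. Maximal estimates are characterized by a Rockland condition on a cone of representations in \cite{No,He,AMY}. Hebisch's use in \cite{He} of kernels modulo those annihilated by such a cone is the closest precedent for our Proposition \ref{prop:Phi}. Local parametrices and heat kernel bounds for maximally subelliptic operators are in \cite{St,St2}.

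The function $\mathcal I_0$ is the analogue of the Green function bound of Li and Yau \cite{LY}. Logarithmic terms for $\nu\ge q$ on groups are due to Geller \cite{Ge}. Their absence in odd dimension is classical for elliptic operators \cite{Jo}, and negative dilations are used in \cite{CHT} to cancel odd terms in heat expansions. We also borrow the infinite products of Dixmier and Malliavin \cite{DM}, and almost analytic extensions as in \cite{HS}.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:prel} introduces the lifting group and estimates the kernels transferred from it. Section \ref{sec:Phi} constructs the Schwartz function which replaces the lifted fundamental solution. Existence and upper bounds are proved in Section \ref{sec:exist}, the necessity of \eqref{M} in Section \ref{sec:nec}, and the lower bounds in Section \ref{sec:low}.

\section{Preliminaries and known results}\label{sec:prel}

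\subsection{The lifting group}
Let $\mathfrak g$ be the free nilpotent Lie algebra, of sufficiently large step, on generators $\wX_i$ of weight $\nu_i$. Let $G$ be the simply connected group of $\mathfrak g$, identified with $\mathfrak g=\R^N$ through the exponential map. We fix a homogeneous basis $Y_1,\dots,Y_N$ and declare it orthonormal. The automorphism $D_s$ multiplies elements of weight $j$ by $s^j$. It is defined for all real $s\neq0$, and a function is called \emph{even} or \emph{odd} according to its behaviour under $D_{-1}$. For $s>0$ put $\phi_s=s^{-Q}\phi\circ D_{1/s}$, where $Q$ is the homogeneous dimension of $G$. The control distance of $g$ from the identity $e$ is denoted by $|g|$.

By Palais' theorem \cite{Pa}, a finite-dimensional Lie algebra generated by complete vector fields integrates to a group action. Hence $\wX_i\mapsto X_i$ defines a right action $x\cdot g$ of $G$ on $\R^n$, which is transitive and preserves Lebesgue measure. The stabilizers $H_x=\exp\hh_x$ are connected, because $\R^n$ is simply connected. Control curves lift and project, so
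\[
d(x,y)=\min\{|g|:x\cdot g=y\}.
\]

The formula $\pi(g)u(x)=u(x\cdot g)$ defines a unitary representation on $L^2(\R^n)$. Elements $P$ of the enveloping algebra are regarded as left-invariant operators, and also as distributions supported at $e$. Then $\pi(P*\phi)=\pi(P)\pi(\phi)$ for $\phi\in\Sc(G)$, and $u\mapsto P*u$ is a right-invariant operator. We have $\LL=\pi(L)$, where $L=\sum c_I\wX_I$. A dense invariant subspace of smooth vectors is dense in the space of all smooth vectors \cite{Po}. Therefore \eqref{M} extends from $C_0^\infty$ to the smooth vectors of $\pi$.

We shall use the following facts from \cite[Chap.~4]{FR}. The operator
\[
R=\sum_i(-1)^{\nu/\nu_i}\wX_i^{2\nu/\nu_i}
\]
is a positive Rockland operator. It is essentially self-adjoint on the smooth vectors of any unitary representation. Let $W^\sigma$ be the Sobolev scale on $G$ defined by the powers $(1+R*{})^{\sigma/2\nu}$ of the right-invariant operator. If $P$ is homogeneous of degree $j$, then $P*{}$ maps $W^{\sigma+j}$ boundedly into $W^\sigma$ for every real $\sigma$, and $\|Pu\|_2\le C\|R^{j/2\nu}u\|_2$.

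We also use Taylor's inequality \cite[Thm.~1.37]{FS}. If $p$ is the left Taylor polynomial of weighted degree $a$ of $U$ at $g_0$, then
\begin{equation}\label{taylor}
|U(g_0g)-p(g)|\le C\sum_{a<|J|\le a'}|g|^{|J|}\sup_{|g'|\le C|g|}|\wX_JU(g_0g')|,
\end{equation}
where $a'$ depends only on $a$ and on the group.

An inequality $\|P_1u\|_2\le C\|P_2u\|_2$ on $C_0^\infty(G)$, with $P_1,P_2$ matrices of left-invariant operators, \emph{transfers} to the smooth vectors $v$ of $\pi$. Indeed, apply it to $\theta(D_\epsilon g)\pi(g)v$, where $\theta$ is a cutoff, and let $\epsilon\to0$. In particular, put $\NN=\pi(R)^{1/2}$. Then $\|\NN v\|^2$ is the left side of \eqref{M}, and
\begin{equation}\label{riesz}
\|\pi(P)v\|\le C\|\NN^jv\|\qquad\text{if $P$ is homogeneous of degree $j\nu$, $j=1,2$.}
\end{equation}
The operator $\NN$ is injective, since a vector in its kernel is $G$-invariant.

\begin{remark}\label{rem:BB}
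Suppose that the lifting of a scalar $\LL^*$ to a graded group generated by the lifted fields is hypoelliptic. By the Helffer--Nourrigat theorem \cite{HN} and homogeneity, it dominates in $L^2$ every left-invariant operator of degree $\nu$. Transference gives \eqref{M}.

In this situation the divisibility in (H) is no restriction. The lifted operator does not vanish in a nontrivial character supported on a single weight, so every weight of the abelianization divides $\nu$. The fields with $\nu_i\nmid\nu$ are therefore combinations of commutators, of weight $\nu_i$, of the others. Discarding them changes $d$ only up to constants.
\end{remark}

\subsection{Volume of balls and transferred kernels}
For $\alpha=(\alpha_1<\dots<\alpha_n)$, let $\lambda_\alpha(x)$ be the determinant at $x$ of the vector fields $\pi(Y_{\alpha_1}),\dots,\pi(Y_{\alpha_n})$, and let $|\alpha|$ be their total weight. Put
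\[
f_k(x)^2=\sum_{|\alpha|=k}\lambda_\alpha(x)^2,\qquad\Lambda(x,s)^2=\sum_{k=q_*}^qf_k(x)^2s^{2k},\qquad\hh_{x,s}=D_{1/s}\hh_x.
\]
For $\phi\in\Sc(G)$, the operator $\pi(\phi)u(x)=\int\phi(g)u(x\cdot g)\,dg$ has a kernel $K_\phi$, and
\begin{equation}\label{weil}
K_{\phi_s}(x,x\cdot D_sg)=\frac1{\Lambda(x,s)}\int_{\hh_{x,s}}\phi(e^Yg)\,dY,
\end{equation}
with $dY$ the Euclidean measure. This is Weil's integration formula for the action $x\cdot D_sg$. To identify the constant, let $\phi$ concentrate at $e$. The differential of $g\mapsto x\cdot D_sg$ at $e$ has kernel $\hh_{x,s}$, and its coarea Jacobian is $\Lambda(x,s)$ by the Cauchy--Binet formula.

The kernel is smooth, because $K_\phi(x\cdot g_1,x\cdot g_2)=\Lambda(x,1)^{-1}\int_{\hh_x}\phi(g_1^{-1}e^Yg_2)\,dY$. Its $L^1$ norm in either variable is at most $C\|\phi\|_1$. Part (a) of the next lemma is a global form of the volume estimate of \cite{NSW}.

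\begin{lemma}\label{lem:kernel}
Let $\phi\in\Sc(G)$ and $s>0$.
\begin{itemize}
\item[(a)] $V(x,s)\approx\Lambda(x,s)$ and $f_q\approx1$. Consequently $V(x,s)\ge cs^q$, $V(x,s)\approx V(y,s)$ for $s\ge d$, and
\[
c(s/t)^{q_*}\le V(x,s)/V(x,t)\le C(s/t)^q\qquad(s\ge t).
\]
\item[(b)] $|ZK_{\phi_s}(x,y)|\le C_M\,s^{-r}V(x,s)^{-1}(1+d/s)^{-M}$ for every $M$.
\item[(c)] If $d\le s$, then $|ZK_{\phi_s}(x,y)-ZK_{\phi_s}(x,x)|\le C(d/s)\,s^{-r}V(x,s)^{-1}$.
\item[(d)] If $\phi\circ D_{-1}=(-1)^\nu\phi$ and $\nu-r$ is odd, then
\[
|ZK_{\phi_s}(x,x)|\le C\,s^{-r}\Lambda(x,s)^{-2}\sum_{k\ne\nu-r}f_k(x)s^k.
\]
\item[(e)] If $s\le t$ and $|X_Ju|\le C_Jt^{-|J|}$ for all $J$, then
\[
\big|X_I\pi(\phi_s)u-\big({\textstyle\int}\phi\big)X_Iu\big|\le C(s/t)\,t^{-|I|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $ZK_{\phi_s}=s^{-r}K_{\psi_s}$ with $\psi=\wX_I*\phi*\wX_J^*\in\Sc(G)$. Write $y=x\cdot D_sg$ with $|g|=d/s$. For $Y\in\hh_{x,s}$, minimality gives $|e^Yg|\ge|g|$, and so $|e^Y|\le2|e^Yg|$. Hence
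\[
|\psi(e^Yg)|\le C(1+d/s)^{-M}(1+\|Y\|)^{-N-1}.
\]
By \eqref{weil}, this proves (b) with $\Lambda$ in place of $V$. The mean value theorem gives (c) in the same way.

For (a), take $\phi\geq0$ equal to $1$ on $\{|g|\le2\}$ and supported in $\{|g|<3\}$. Then $K_{\phi_s}(x,\cdot)$ has integral $\int\phi$, is at least $c/\Lambda$ on $B(x,s)$, is at most $C/\Lambda$, and vanishes outside $B(x,3s)$. Thus $V\approx\Lambda$. The inclusion $B(y,s)\subset B(x,2s)$ for $s\ge d$ gives $V(x,s)\approx V(y,s)$. Letting $s\to\infty$ gives $f_q(x)\approx f_q(y)$.

In (d) the function $\psi$ is odd. So $\hh\mapsto\int_\hh\psi$, which is a smooth function on the Grassmannian, changes sign under $D_{-1}$. Its modulus is therefore at most $C\operatorname{dist}(\hh,D_{-1}\hh)$. A unit Pl\"ucker vector of $\hh_{x,s}^\perp$ is $\omega=\Lambda^{-1}(s^{|\alpha|}\lambda_\alpha(x))_\alpha$, and $D_{-1}$ multiplies its coordinates by $(-1)^{|\alpha|}$. Hence
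\[
\operatorname{dist}(\hh_{x,s},D_{-1}\hh_{x,s})\le C\|D_{-1}\omega-(-1)^{\nu-r}\omega\|\le C\Lambda^{-1}\sum_{k\ne\nu-r}f_ks^k.
\]

For (e), use $X_I\pi(g)=\pi(g)\pi(\mathrm{Ad}_{g^{-1}}\wX_I)$. The difference $\mathrm{Ad}_{g^{-1}}\wX_I-\wX_I$ is a finite sum of elements of degree $|I|+j$, $j\ge1$, with coefficients $O(|g|^j)$. So $|X_I\pi(g)u-X_Iu|\le Ct^{-|I|}(|g|/t)(1+|g|/t)^M$ for some $M$. Now integrate against $\phi_s$.
\end{proof}

\section{Construction and properties of the fundamental solution}

\subsection{A Schwartz function on the lifting group}\label{sec:Phi}
Put $\beta=2^{2\nu}$ and
\[
F(\lambda)=\prod_{j\ge0}(1+\beta^{-j}\lambda)^{-1},\qquad\text{so that}\quad\lambda F(\lambda)=F(\lambda/\beta)-F(\lambda).
\]

\begin{proposition}\label{prop:Phi}
Assume \eqref{M}. Let $\mathcal A$ be the self-adjoint operator associated with the closure of the form $\|\LL^*u\|^2$. There is an even matrix-valued $\Phi\in\Sc(G)$, with $\int\Phi=\Id$, such that
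\[
\pi(\Phi_s)=F(s^{2\nu}\mathcal A)\qquad\text{for all }s>0.
\]
\end{proposition}

The operator $LL^*$ need not be hypoelliptic on $G$. However, $A_z=LL^*+zR\,\Id$ is coercive for every non-real $z$. We shall work on $G$ with these operators, and then use \eqref{M} to continue analytically to $z=0$ in the representation $\pi$.

Let $|z|\le1$, $z\notin\R$, and put $B_zu=u+A_z*u$. Let $E^\sigma$ be the Fr\'echet space of the $u$ such that $pu$ lies in the Euclidean Sobolev space $H^\sigma(\R^N)$ for every polynomial $p$. Then $\bigcap_\sigma E^\sigma=\Sc(G)$. A family of vectors or operators depending on $z$ is \emph{moderate} if each of its seminorm bounds holds with a constant $C|\im z|^{-M}$. Here $C$ and $M$ may depend on the seminorm.

\begin{lemma}\label{lem:res}
$B_z$ is an automorphism of $\Sc(G)$ and of $\Sc'(G)$. There is $\eta>0$ such that $B_z^{-1}:E^\sigma\to E^{\sigma+\eta}$ is moderate for every real $\sigma$.
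\end{lemma}

\begin{proof}
Taking real and imaginary parts gives $|\langle B_zu,u\rangle|\ge c|\im z|\,\|u\|_{W^\nu}^2$. By the Lax--Milgram lemma,
\begin{equation}\label{LM}
\|B_z^{-1}\|_{W^{-\nu}\to W^\nu}\le C/|\im z|.
\end{equation}

\emph{Step 1: weights.} Let $S^k$ be the space of smooth $p$ with $|\wX_I*p|\le C_I(1+|g|)^{k-|I|}$ for all $I$. It contains the polynomials of weighted degree $\le k$. We claim that, for $u=B_z^{-1}f$ and $p$ in a bounded subset of $S^k$,
\[
\|pu\|_{W^\nu}\le C|\im z|^{-k-1}\|(1+|g|)^kf\|_2.
\]
For $k=0$ this follows from \eqref{LM} and Leibniz' rule. For $k\ge1$, Leibniz' rule gives
\[
B_z(pu)=pf+\sum_jP_j*(p_ju).
\]
The $P_j$ have degree at most $2\nu$, with coefficients bounded in $z$, and the $p_j$ are bounded in $S^{k-1}$. If $p$ has compact support, then $pu\in W^\nu$, and the claim follows from \eqref{LM} and induction. A general $p$ is the limit of the functions $p\,(\theta\circ D_\epsilon)$, which are bounded in $S^k$.

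\emph{Step 2: the case $\sigma=0$.} Let $j_0$ be the largest weight in $\mathfrak g$, and $\eta=1/j_0$. Euclidean derivatives are combinations of right-invariant fields with polynomial coefficients. So, for large $M$, multiplication by $(1+\|g\|^2)^{-M}$ maps $W^{j_0}$ into $H^1$. By interpolation it maps $W^1$ into $H^\eta$. Step 1 now shows that $B_z^{-1}:E^0\to E^\eta$ is moderate.

\emph{Step 3: general $\sigma$.} The operator $B_z^{-1}$ commutes with the left-invariant fields $Y_j$. These fields and the Euclidean derivatives are combinations of each other with polynomial coefficients. This gives the assertion for integers $\sigma\ge0$. In particular $B_z$ is an automorphism of $\Sc$. So is its adjoint $B_{\bar z}$, and therefore $B_z$ is an automorphism of $\Sc'$.

If $\sigma$ is a negative integer, each $f\in E^\sigma$ is a sum of terms $Y_{j_1}\cdots Y_{j_k}f'$, with $k\le|\sigma|$ and $f'\in E^0$ depending continuously on $f$. Commuting again gives the assertion. The remaining $\sigma$ are reached by interpolating the operators $(1+\|g\|^2)^aB_z^{-1}(1+\|g\|^2)^{-a'}$ between consecutive integers, with $a'$ large in terms of $a$.
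\end{proof}

\begin{lemma}\label{lem:Phiz}
There is a continuous, moderate family of even functions $\Phi^z\in\Sc(G)$ such that $\int\Phi^z=\Id$ and $B_z\Phi^z=\Phi^z_{1/2}$.
\end{lemma}

\begin{proof}
Let $\kappa=B_z^{-1}(\delta_e\Id)$. It is moderate in $E^{-N}$ and has integral $\Id$. It is even, because $D_{-1}$ fixes $A_z$. Its dilates $\kappa_{(j)}=\kappa_{2^{-j}}$ satisfy
\[
A_z*\kappa_{(j)}=\beta^j(\delta_e\Id-\kappa_{(j)}).
\]
Define $c_j$ by $c_j(1-\beta^j)=c_{j-1}$ for $j\ge1$ and $\sum_{j\ge0}c_j=1$. The normalization is possible because $1-(\beta-1)^{-1}+\cdots\ge2/3$. Summing the recursion gives $\sum c_j\beta^j=0$.

Put $\Phi^z=\sum_jc_j\kappa_{(j)}$. We have $c_j=O(2^{-j^2})$, while each seminorm of $\kappa_{(j)}$ grows at most exponentially in $j$. So the series converges and is moderate in $E^{-N}$. Moreover
\[
B_z\Phi^z=\sum_{j\geq0}c_j(1-\beta^j)\kappa_{(j)}=\sum_{j\ge1}c_{j-1}\kappa_{(j)}=\Phi^z_{1/2}.
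\]
Thus $\Phi^z=B_z^{-1}\Phi^z_{1/2}$. Repeated use of Lemma \ref{lem:res} shows that $\Phi^z$ is moderate in every $E^\sigma$. By the resolvent identity $z\mapsto\Phi^z$ is continuous in $\Sc'$. Being locally bounded in $\Sc$, it is continuous in $\Sc$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
By \eqref{M} and \eqref{riesz}, there is $c\in(0,1)$ with $c\|\NN v\|^2\le\|\LL^*v\|^2\le C\|\NN v\|^2$. For \emph{all} $|z|<c$, real or not, the form $\|\LL^*v\|^2+z\|\NN v\|^2$ is therefore closed and sectorial on the domain of $\NN$, with nonnegative real part. The associated operator $\mathcal A_z$ equals $\pi(A_z)$ on smooth vectors, and $\mathcal A_0=\mathcal A$. For $t>0$, the resolvents $(1+t\mathcal A_z)^{-1}$ are contractions, holomorphic in $z$. So the same is true of
\[
\Pi_J(z)=\prod_{j<J}(1+\beta^{-j}s^{2\nu}\mathcal A_z)^{-1}.
\]

Let $z$ be non-real. Schwartz functions map into smooth vectors, so Lemma \ref{lem:Phiz} gives $\pi(\Phi^z_s)=(1+s^{2\nu}\mathcal A_z)^{-1}\pi(\Phi^z_{s/2})$. Iterating, $\pi(\Phi_s^z)=\Pi_J(z)\pi(\Phi^z_{2^{-J}s})$. The last factor tends strongly to the identity, so $\Pi_J(z)\to\pi(\Phi_s^z)$ strongly. By Vitali's theorem, $\Pi_J$ converges weakly in the whole disc $|z|<c$ to a holomorphic function $\Pi$. By the spectral theorem, $\Pi(0)=F(s^{2\nu}\mathcal A)$.

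Choose an almost analytic cutoff $\chi\in C_0^\infty(\{|z|<c\})$. This means that $\chi=1$ near $0$ and $\bar\partial\chi=O(|\im z|^M)$ for every $M$. Let $w$ be the constant multiple of $\bar\partial\chi/z$ for which the Cauchy--Pompeiu formula reads $\int hw=h(0)$ for holomorphic $h$; the integral is over the disc. Since $\Phi^z$ is moderate,
\[
\Phi=\int\Phi^z\,w(z)
\]
converges in $\Sc(G)$. It is even, its integral is $\Id$, and $\pi(\Phi_s)=\int\Pi\,w=\Pi(0)$.
\end{proof}

\subsection{Existence and upper estimates}\label{sec:exist}
Assume \eqref{M}, and put
\[
\Psi=\frac{L^**\Phi}{\log2},\qquad\Theta=\frac1{\log2}\int_{1/2}^1\Phi_t\,\frac{dt}t,\qquad T_s=\pi(\Psi_s),\qquad K_s=K_{\Psi_s}.
\]
Then $\Psi\circ D_{-1}=(-1)^\nu\Psi$ and $\int\Theta=\Id$. Proposition \ref{prop:Phi} gives $s^{2\nu}\LL\LL^*\pi(\Phi_s)=\pi(\Phi_{s/2})-\pi(\Phi_s)$. Hence
\begin{equation}\label{tele}
\LL\int_a^bs^\nu T_s\,\frac{ds}s=\pi(\Theta_a)-\pi(\Theta_b)\qquad(0<a<b).
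\end{equation}
Let $\mu=\nu-q$. By Lemma \ref{lem:kernel},
\begin{equation}\label{unif}
|s^\nu ZK_s|\le Cs^{\mu-r}\qquad\text{on }\R^{2n}.
\end{equation}
If $\mu\ge0$, a correction is needed at large scales.

\begin{lemma}\label{lem:poly}
Let $\mu\ge0$. There are smooth functions $p_s$ on $\R^{2n}$, continuous in $s\ge1$, such that $Zp_s=0$ for $r>\mu$. For $r\le\mu$, and $\varrho$ as in Theorem \ref{thm:est}, they satisfy
\[
|Zp_s|\le C\varrho^{\mu-r}\quad(s\le2\varrho),\qquad|Z(s^\nu K_s-p_s)|\le C\varrho^{\mu-r+1}/s\quad(s\ge\varrho).
\]
\end{lemma}

\begin{proof}
On $G\times G$ let $U_s(g,g')=s^\nu K_s(0\cdot g,0\cdot g')$. Let $p_s'$ be its Taylor polynomial of weighted degree $\mu$ at the identity. By \eqref{unif} and \eqref{taylor}, $p_s'$ satisfies the stated bounds at all points of norm at most $C\varrho$. It remains to correct $p'_s$ so that it descends to $\R^{2n}$.

The function $U_s$ is left-invariant under $H_0\times H_0$, and $U_s-p_s'=O(1/s)$ on bounded sets. So the seminorm
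\[
p\mapsto\sup\{|p(h\gamma)-p(\gamma)|:\ h\in H_0\times H_0,\ |h|\le1,\ |\gamma|\le1\}
\]
is $O(1/s)$ at $p'_s$. On the finite-dimensional space of polynomials of degree $\le\mu$, this seminorm vanishes exactly on the invariant polynomials, because $H_0$ is connected. Let $p_s$ be the image of $p_s'$ under a fixed projection onto that subspace. The coefficients of $p_s-p_s'$ are $O(1/s)$, so the bounds persist, and $p_s$ descends to $\R^{2n}$.
\end{proof}

Put $p_s=0$ if $s<1$ or $\mu<0$, and define
\begin{equation}\label{Gamma}
\Gamma(x,y)=-\int_0^\infty\big(s^\nu K_s(x,y)-p_s(x,y)\big)\,\frac{ds}s.
\end{equation}
The part $s\ge1$ converges in $C^\infty(\R^{2n})$, by \eqref{unif} and Lemma \ref{lem:poly}. The part $s\le1$ converges in $C^\infty$ off the diagonal, by Lemma \ref{lem:kernel}(b). It also converges in $L^1$ in either variable, uniformly in the other.

Since $\mu<\nu$, we have $\LL^xp_s=0$. Also $K_{\Theta_a}(\cdot,y)\to\delta_y\Id$ as $a\to0$, and $K_{\Theta_b}\to0$ uniformly as $b\to\infty$. So \eqref{tele} shows that $\Gamma$ is a global fundamental solution.

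\begin{proof}[Proof of Theorem \ref{thm:est}]
By Lemma \ref{lem:kernel}(a) and (b), with $M$ large,
\begin{equation}\label{small}
\int_0^d|s^\nu ZK_s(x,y)|\,\frac{ds}s\le C\frac{d^{\,\nu-r}}{V(x,d)}\le C\int_d^{2d}\frac{s^{\nu-r}}{V(x,s)}\frac{ds}s.
\end{equation}
For $s\ge d$ we use $|s^\nu ZK_s|\le Cs^{\nu-r}/V(x,s)$. This proves (1), and together with Lemma \ref{lem:poly} it proves (3).

For (2), let $j=\nu-r$ and $S=\sup_{s\ge d}s^j/\Lambda(x,s)$. The scales $s\le d$ contribute at most $CS$, by \eqref{small}. For $s\geq d$, replacing $y$ by $x$ costs at most $CS\int_d^\infty(d/s)\,ds/s=CS$, by Lemma \ref{lem:kernel}(c). By part (d) of that lemma, it remains to bound
\[
\int_d^\infty\frac{s^j}{\Lambda(x,s)}\cdot\frac{f_k(x)s^k}{\Lambda(x,s)}\,\frac{ds}s\qquad\text{for }k\ne j,\ f_k(x)\ne0.
\]
Put $\tau=Sf_k(x)s^{k-j}$, and recall that $\Lambda\ge f_ks^k$ and $\Lambda\ge s^j/S$. The first factor is at most $S\min(1,1/\tau)$, and the second is at most $\min(1,\tau)$. Since $d\tau/\tau=(k-j)\,ds/s$, the integral is at most $2S/|k-j|$.
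\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $s\ge d$ we have $V(x,s)\ge c(s/d)^{q_*}V(x,d)$. Inserting this in (1) and (2) gives the first two assertions. For the last one, use the better of this bound and $V(x,s)\ge cs^q$ in (1). The two bounds cross where $(s/d)^{q-q_*}=V(x,d)/d^{\,q}$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $r=0$, or let $r<\nu$ and all the weights equal $1$. Then every global fundamental solution satisfies $\Gamma_r(y,\rho)\ge c\rho^{\nu-r}/V(y,\rho)$.
\end{lemma}

\begin{proof}
Let $\chi=\pi(\phi_\rho)\mathbf 1_{B(y,3\rho/2)}$, where $\phi\in C_0^\infty(\{|g|<1/4\})$ has integral $1$. Then $\chi=1$ on $B(y,\rho)$, $\chi=0$ outside $B(y,2\rho)$, and $|X_J\chi|\le C\rho^{-|J|}$. Test $\LL\Gamma(\cdot,y)=-\delta_y\Id$ against $\chi$, leaving derivatives of weight $r$ on $\Gamma$. At least one derivative falls on $\chi$, so the integral is over the annulus. We get $1\le C\,\Gamma_r(y,\rho)\rho^{r-\nu}V(y,\rho)$.
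\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for {\rm(ii)}$\Rightarrow${\rm(i)}]
The implication (i)$\Rightarrow$(ii) is contained in Corollary \ref{cor}.

(I). By Lemma \ref{lem:kernel}(e), each $X_IT_s\varphi$ is bounded uniformly for $s\le1$. So $u$ is smooth, and $\LL u=-\varphi$ by Fubini's theorem.

(II). If $\nu<q$, then $|\Gamma|\le C\mathcal I_0(x,d)\le Cd^{\,\nu-q}$. If $\nu\ge q$, apply Lemma \ref{lem:cut} with $r=0$ and let $\rho\to\infty$.

(III). Let $u\in L^1_{\rm loc}$ vanish at infinity and satisfy $\LL u=0$. Proposition \ref{prop:Phi}, applied to $\LL^*$ in place of $\LL$, gives $\Phi'$ with
\[
\pi(\Phi'_{s/2})-\pi(\Phi_s')=s^{2\nu}\pi(\Phi'_s)\LL^*\LL.
\]
The kernels decay rapidly with all their $X$-derivatives, so this identity can be applied to $u\in L^1+L^\infty$. Thus $\pi(\Phi_s')u=\pi(\Phi'_{s/2})u$. Iterating, $u=\pi(\Phi'_s)u$ for all $s$. Letting $s\to\infty$ gives $u=0$, which proves uniqueness.

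Apply this to $u=\varphi+\int\Gamma(\cdot,y)\LL\varphi(y)\,dy$, where $\varphi\in C_0^\infty$. The conclusion $u=0$ says that $\Gamma(y,x)^*$ is a fundamental solution of $\LL^*$. It vanishes at infinity, so uniqueness for $\LL^*$ identifies it.

(IV). The $X_i$ now have polynomial coefficients, and $\delta_\lambda(x\cdot g)=\delta_\lambda x\cdot D_\lambda g$ for all real $\lambda\ne0$. Hence
\[
K_s(x,y)=s^{-q}K_1(\delta_{1/s}x,\delta_{1/s}y),\qquad K_1(\delta_{-1}x,\delta_{-1}y)=(-1)^\nu K_1(x,y).
\]
If $\nu<q$, the first identity makes \eqref{Gamma} homogeneous. If $\nu\ge q$ and $q$ is odd, the second shows that the Taylor series of $K_1$ at $(0,0)$ has no term of weighted degree $\mu$. Let $p$ be the sum of its terms of degree less than $\mu$. Then
\[
-\int_0^\infty s^{\mu}(K_1-p)(\delta_{1/s}x,\delta_{1/s}y)\,\frac{ds}s
\]
converges at both ends and is homogeneous of degree $\mu$. Since $\LL^xp=0$, it is a fundamental solution by \eqref{tele}.
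\end{proof}

\subsection{Necessity of the maximal estimate}\label{sec:nec}
In this subsection $\Gamma$ is any fundamental solution as in (ii). Size estimates alone do not make a singular integral bounded on $L^2$. We first derive from them an estimate on each dyadic frequency band, and then sum over the bands by a commutator argument.

\begin{lemma}\label{lem:diff}
Fix $i$, and put $k=2\nu/\nu_i$ and $\Delta_t=\pi(\exp t^{\nu_i}\wX_i)-1$. Then
\[
\|\Delta_t^ku\|_2\le Ct^\nu\|\LL^*u\|_2\qquad(u\in C_0^\infty,\ t>0).
\]
\end{lemma}

\begin{proof}
Fix $x$. Put $U(g)=\Gamma(x,x\cdot g)$, $\ell(g)=d(x,x\cdot g)$ and $m(t)=t^\nu/V(x,t)$. Note that $U$ is left-invariant under $H_x$, and that $\ell$ is the control distance from $H_x$.

\emph{Step 1.} We claim that there is a polynomial $p_t$ on $G$, of weighted degree less than $\nu$, such that
\[
|U-p_t|\le Cm(t)\quad\text{on }\Omega_t=\{|g|\le4t,\ \ell(g)\ge t/4\}.
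\]
Indeed, $D_{1/t}\Omega_t$ lies in a Euclidean ball of fixed radius, from which a tube of fixed radius around $\hh_{x,t}$ has been removed. This set is connected because $n\ge2$, and up to a rotation it does not depend on $x$ or $t$. Cover it by a chain of boundedly many small overlapping balls. On each of them, \eqref{taylor} and hypothesis (ii) approximate $U\circ D_t$ within $Cm(t)$ by a polynomial of degree less than $\nu$. Consecutive polynomials differ by $O(m(t))$ on a ball of fixed size, hence on the whole set. This proves the claim.

\emph{Step 2.} Choose $g_s$ with $|g_s|=\ell(g_s)=s$, and let $\mathcal B=\{g_sg':|g'|\le s/2\}$. Then $\mathcal B\subset\Omega_s\cap\Omega_{s/2}$, and $h\mathcal B\subset\Omega_s$ for $h\in H_x$ with $|h|\le2s$. So the polynomials $p_s-p_{s/2}$ and $p_s(h\,\cdot)-p_s$ are $O(m(s))$ on $\mathcal B$, hence on $\{|g|\le s\}$.

Let $|g|\le t$ and $g\notin H_x$. Write $g=hg'$ with $h\in H_x$ and $|g'|=\ell(g)$, so that $|h|\le2t$. Then $U(g)=U(g')$, and $g'\in\Omega_s$ for the $s=2^{-j}t$ with $s/2<\ell(g)\le s$. Passing from $p_s(g')$ to $p_t(g')$, and then to $p_t(g)$, we get
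\begin{equation}\label{approx}
|U(g)-p_t(g)|\le C\int_{\ell(g)}^{2t}m(s)\,\frac{ds}s.
\end{equation}

\emph{Step 3.} Let $\Delta_t$ act on $\Gamma$ in the variable $y$. Each shift moves $y$ by a distance at most $t$. If $d\ge2kt$, then (ii) with $r=2\nu$ gives
\[
|\Delta_t^k\Gamma(x,y)|\le Ct^{2\nu}d^{-\nu}/V(x,d).
\]
If $d<2kt$, we use \eqref{approx} with $3kt$ in place of $t$. Since $\Delta_t^k$ annihilates polynomials of degree less than $\nu$, we get for almost all $(x,y)$
\[
|\Delta_t^k\Gamma(x,y)|\le C\sum_{j=0}^k\int_0^{6kt}\frac{s^\nu}{V(x,s)}\,\mathbf 1_{\{d(x,\,y\cdot\exp jt^{\nu_i}\wX_i)\le s\}}\,\frac{ds}s.
\]
By Lemma \ref{lem:kernel}(a), both bounds have integral at most $Ct^\nu$ over their regions, in either variable. Since $u(y)=-\int\Gamma(x,y)^*\LL^*u(x)\,dx$, Schur's test concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(ii)}$\Rightarrow${\rm(i)}]
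\emph{Step 1: one frequency band.} Let $u\in C_0^\infty$ and $f=\LL^*u$. Consider the spectral resolution of the self-adjoint operator $-\sqrt{-1}\,X_i$. By Lemma \ref{lem:diff}, the component of $u$ in $\{t^{-\nu_i}\le|\xi|\le2t^{-\nu_i}\}$ has norm at most $Ct^\nu\|f\|$. Summing geometric series, we can write $u=u_i'+u_i''$ with
\[
\|u_i'\|\le Ct^\nu\|f\|,\qquad\|X_i^{2\nu/\nu_i}u_i''\|\le Ct^{-\nu}\|f\|.
\]
Let $\lambda=t^{-\nu}$ and $\Pi_\lambda=\mathbf 1_{[\lambda,2\lambda]}(\NN)$. By \eqref{riesz} and duality, $\|\Pi_\lambda X_i^{2\nu/\nu_i}\|\le C\lambda^2$. Since $\NN^2=\sum\pm X_i^{2\nu/\nu_i}$, we get $\|\Pi_\lambda\NN^2u\|\le C\lambda\|f\|$. That is,
\begin{equation}\label{band}
\|\Pi_\lambda\NN u\|\le C\|\LL^*u\|\qquad(\lambda>0).
\end{equation}
By density, \eqref{band} holds on the domain of $\NN$.

\emph{Step 2: a commutator.} By \eqref{riesz}, $S=\LL^*\NN^{-1}$ is bounded. So is $\NN S\NN^{-1}=\NN\LL^*\NN^{-2}$, by the case $j=2$ of \eqref{riesz}. So is $\NN^{-1}S\NN$, the adjoint of $\LL\NN^{-1}$. By the three lines theorem, $\zeta\mapsto\NN^\zeta S\NN^{-\zeta}$ is bounded and holomorphic for $|\operatorname{Re}\zeta|<1$. Cauchy's estimate gives
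\[
\|[S,\NN^{i\xi}]\|\le C|\xi|\qquad(\xi\in\R).
\]

\emph{Step 3: summation.} Take a real $\chi\in C_0^\infty(0,1)$ with $\int\chi^2=1$, and $M\ge1$. Put $\chi_\tau=M^{-1/2}\chi((\log\NN-\tau)/M)$, so that $\int_\R\chi_\tau^2\,d\tau$ is the identity. Fourier inversion and Plancherel's theorem in $\tau$ give
\[
\int_\R\|[S,\chi_\tau]v\|^2d\tau=C\int_\R|\hat\chi(\xi)|^2\|[S,\NN^{i\xi/M}]v\|^2d\xi\le CM^{-2}\|v\|^2.
\]
The spectrum of $\chi_\tau v$ meets $O(M)$ dyadic bands. So \eqref{band}, applied to $\NN^{-1}\chi_\tau v$, gives $\|\chi_\tau v\|^2\le CM\|S\chi_\tau v\|^2$. Integrating in $\tau$,
\[
\|v\|^2\le CM\|Sv\|^2+CM^{-1}\|v\|^2.
\]
For large $M$ the last term is absorbed. Taking $v=\NN u$ gives \eqref{M}.
\end{proof}

\subsection{Lower estimates}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:low}]
The upper bound is Theorem \ref{thm:est}(1). Let $a=r/2$.

\emph{Step 1: positivity.} For $v$ in the domain of $\mathcal A$, the smooth vectors $F(s^{2\nu}\mathcal A)v$ converge to $v$ in the graph norm as $s\to0$. So $1+\LL^2=(\LL\pm i)(\LL\mp i)$ has dense range on smooth vectors. Thus $\LL$ is essentially self-adjoint there, and $\mathcal A$ is the square of its closure. It follows that
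\[
T_s=s^\nu\LL F(s^{2\nu}\LL^2)/\log2
\]
is nonnegative, is bounded uniformly in $s$, and commutes with $\LL$. Hence
\[
\omega(x,s)=\sum_{|I|=a}X_I^xX_I^yK_s(x,x)\ge0.
\]
The Cauchy--Schwarz inequality for the form of $T_s$ gives
\begin{equation}\label{CS}
|X_IT_sv(x)|^2\le C\,\omega(x,s)\|v\|_2^2\qquad(|I|=a).
\end{equation}

\emph{Step 2: a test function.} Let $\hh\subset\mathfrak g$ be a subalgebra of codimension $n$. Some generator $\wX_i$ is transversal to $\hh$, so $\int_\hh\wX_i^a\phi\ne0$ for some $\phi\in C_0^\infty(G)$. These subalgebras form a compact set. Therefore finitely many $\phi$ suffice, with a uniform lower bound.

Given $x$ and $t$, choose $\phi$ and $i$ for $\hh_{x,t}$. Put $\varphi=\Lambda(x,t)K_{\phi_t}(x,\cdot)$ and $X_I=X_i^a$. By \eqref{weil} and Lemma \ref{lem:kernel}(b),
\[
|X_I\varphi(x)|\ge ct^{-a},\qquad|X_J\varphi|\le C_Jt^{-|J|},\qquad\operatorname{supp}\varphi\subset B(x,Ct).
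\]

\emph{Step 3: the diagonal.} For $0<\epsilon<1$, Lemma \ref{lem:kernel}(e), (b) and (a) give
\begin{gather*}
|X_I\pi(\Theta_{\epsilon t})\varphi(x)-X_I\varphi(x)|\le C\epsilon t^{-a},\\
|X_I\pi(\Theta_{t/\epsilon})\varphi(x)|\le Ct^{-a}\frac{V(x,t)}{V(x,t/\epsilon)}\le C\epsilon t^{-a}.
\end{gather*}
Fix $\epsilon$ small. By \eqref{tele} and \eqref{CS},
\[
ct^{-a}\le\int_{\epsilon t}^{t/\epsilon}|X_IT_s(s^\nu\LL\varphi)(x)|\frac{ds}s\le CV(x,t)^{1/2}\int_{\epsilon t}^{t/\epsilon}\omega(x,s)^{1/2}\frac{ds}s.
\]
Hence $\int_{\epsilon t}^{t/\epsilon}\omega(x,s)\,ds/s\ge ct^{-r}/V(x,t)$. Multiply by $t^\nu$ and integrate over $t\ge\rho/\epsilon$ with respect to $dt/t$. Using the doubling property, we obtain
\begin{equation}\label{diag}
\int_\rho^\infty s^\nu\omega(x,s)\,\frac{ds}s\ge c\,\mathcal I_r(x,\rho).
\end{equation}

\emph{Step 4: off the diagonal.} Split \eqref{Gamma} at $s=Md$, where $M\geq1$. Use Lemma \ref{lem:kernel}(c) and \eqref{diag} above that scale, and Lemma \ref{lem:kernel}(b) below it. This gives
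\[
-\operatorname{Re}\sum_{|I|=a}X_I^xX_I^y\Gamma(x,y)\ge\Big(c-\frac CM\Big)\mathcal I_r(x,Md)-C_M\frac{d^{\,\nu-r}}{V(x,d)}.
\]
Fixing $M$ large, we get $\Gamma_r(y,\rho)\ge c\,\mathcal I_r(y,\rho)-C\rho^{\nu-r}/V(y,\rho)$. By Lemma \ref{lem:cut}, the subtracted term is at most $C\,\Gamma_r(y,\rho)$. The theorem follows.
\end{proof}

\begin{proof}[The lower bound for $\Gamma_1$ in Example \ref{ex:grushin}]
Near a diagonal point with $x_1\ne0$ we have $V(x,s)\ge cs^2$, so \eqref{Gamma} converges there in $C^1$. By \eqref{diag} with $r=0$, $\Gamma(x,x)<0$. Homogeneity and invariance under translations in $x_2$ give $\Gamma(x,x)=-c_\pm|x_1|^{2-k}$ for $\pm x_1>0$, with $c_\pm>0$. Differentiating in $x_1$,
\[
|X_1^x\Gamma(x,y)|+|X_1^y\Gamma(x,y)|\ge c|y_1|^{1-k}
\]
on the diagonal. By continuity and the same invariances, this persists for $d\le2c'|y_1|$, with $c'$ small. This settles the case $\rho\le c'|y_1|$. For $\rho\ge c'|y_1|$, Lemma \ref{lem:cut} gives $\Gamma_1(y,\rho)\ge c\rho^{1-k}$.
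\end{proof}

\end{document}
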